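\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\wt}{\widetilde}
\newcommand{\dimv}{\mathbf{dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
\title{Reachability of rigid modules and one-point extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The additive reachability conjecture is the counterpart, for rigid modules, of the Hernandez--Leclerc conjecture on real simple modules. We prove that, for rigid potentials, it is equivalent to several statements which look much weaker. It suffices to know that mutation graphs have finitely many components, or that the quivers of all cluster tilting objects are mutation equivalent, or that none of these quivers defines a positively graded cluster algebra. The proof uses a one-point extension which turns a minimal counterexample to the conjecture into a counterexample to each of these statements. The conjecture itself is not settled.
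\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic zero. In \cite{HL2}, Hernandez and Leclerc realized the representation varieties of a Dynkin quiver as graded quiver varieties. Cerulli Irelli, Feigin and Reineke \cite{CFR} explained this realization in terms of morphisms between projective modules. The orbits in these varieties label simple modules over a quantum loop algebra. They also label the irreducible components of the module varieties of the preprojective algebra.

A central problem is to decide which orbits correspond to cluster monomials. The expected answer is that the simple module should be real \cite{HL1}, or that the component should contain a rigid module \cite{GLS1}. The second form asks whether every rigid module is \emph{reachable} from the standard cluster tilting module by mutations.

We study this question in the following setting. Let $\cR$ be the class of Jacobi-finite rigid quivers with potential $(Q,W)$ such that $Q$ has a reddening sequence. To $(Q,W)$ is attached Amiot's cluster category $\cC(Q,W)$. The stable module categories of the preprojective algebras of Dynkin type are of this form. The \emph{mutation graph} of $\cC(Q,W)$ has the basic cluster tilting objects as vertices and the mutations as edges. The additive reachability conjecture (\cite[Conjecture 2.9]{BFL}, see also \cite[Remark 5.9]{Qin}) predicts that this graph is connected.

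The conjecture is known for acyclic quivers \cite{BMRRT}. For mutation-finite quivers see \cite{Dense}, and for the monoidal version in the acyclic case see \cite{Sa}. We neither prove nor disprove the conjecture. We show that it cannot fail in a mild way.

A \emph{one-point extension} of $(Q,W)$ is obtained by adding a sink or a source and keeping $W$. Call a quiver \emph{positively graded} if its coefficient-free cluster algebra has a $\mathbb Z$-grading in which every cluster variable is homogeneous of positive degree. Our main result is:

\begin{thm}\label{1}
Let $\cK$ be a subclass of $\cR$ closed under mutation, deletion of vertices and one-point extension, for example $\cR$ itself. The following statements are equivalent.
\begin{enumerate}
\item For all $(Q,W)\in\cK$, the mutation graph of $\cC(Q,W)$ is connected.
\item For all $(Q,W)\in\cK$, this graph has finitely many components.
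\item For all $(Q,W)\in\cK$, the quivers of all cluster tilting objects of $\cC(Q,W)$ are mutation equivalent.
\item For all $(Q,W)\in\cK$, each of these quivers has a reddening sequence.
\item For all $(Q,W)\in\cK$, none of these quivers is positively graded.
\end{enumerate}
\end{thm}

Thus a statement about objects follows from a statement about their quivers alone, and a finiteness theorem without any bound would already give connectedness. Theorem \ref{1} is derived from an explicit construction:

\begin{thm}\label{2}
Suppose that $(Q,W)\in\cR$ and that $\cC(Q,W)$ contains an unreachable rigid object. Then mutations, deletions of vertices and a single one-point extension transform $(Q,W)$ into a member of $\cR$ whose cluster category has the following properties.
\begin{enumerate}
\item It contains a cluster tilting object with positively graded quiver.
\item Its mutation graph has infinitely many components.
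\end{enumerate}
\end{thm}

Section \ref{cat} recalls the properties of $\cC(Q,W)$ that we need and reduces to a minimal counterexample. In Section \ref{min} we show that the indices of its unreachable objects lie in a simplicial cone. In Section \ref{ext} we construct the extension, prove both theorems and return to preprojective algebras.

\section{The category $\cC(Q,W)$}\label{cat}
Let $Q$ be a quiver with $n$ vertices, without loops and $2$-cycles. Let $W$ be a potential with finite dimensional Jacobian algebra $A$. The potential is \emph{rigid} if $\dim A/[A,A]=n$. Rigid potentials are non-degenerate, and both rigidity and Jacobi-finiteness are preserved by mutation and by deletion of vertices \cite{DWZ}. The existence of a reddening sequence is preserved by these two operations \cite{Mu} and by one-point extension \cite{CL}. A one-point extension creates no oriented cycles, so it also preserves rigidity and Jacobi-finiteness. Hence $\cR$ is closed under all three operations.

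By \cite{Am}, the category $\cC=\cC(Q,W)$ is triangulated, Hom-finite and $2$-Calabi--Yau. It has a cluster tilting object $T=T_1\oplus\dots\oplus T_n$ with $\End T\simeq A$. We write $\Sigma$ for the suspension and put $H=\Hom(T,-)$. The functor $H$ induces an equivalence $\cC/[\Sigma T]\simeq\operatorname{mod}A$, see \cite{KR}.

A rigid object is \emph{reachable} if it lies in $\add T'$ for some $T'$ in the component of $T$. The quiver $Q$ has a reddening sequence if and only if $\Sigma T$ is reachable. In that case $\Sigma^{\pm1}$ preserve reachability.

Every object $X$ has a presentation, that is, a triangle
\[
T^1\to T^0\to X\to\Sigma T^1,\qquad T^0,T^1\in\add T.
\]
Its index is $\ind X=[T^0]-[T^1]\in\mathbb Z^n$. We use the following facts from \cite{AIR,DK,IY}.
\begin{itemize}
\item Every rigid object lies in $\add R$ for some cluster tilting object $R$. A rigid object is cluster tilting if and only if it has $n$ non-isomorphic indecomposable summands.
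\item The indices of the indecomposable summands of a basic cluster tilting object form a basis of $\mathbb Z^n$.
\item In a minimal presentation of a rigid object, $T^0$ and $T^1$ have no common summand.
\end{itemize}

Put
\[
e(X,Y)=\dim\Coker\bigl(\Hom_A(HT^0,HY)\to\Hom_A(HT^1,HY)\bigr).
\]
This is the dimension of the space of morphisms $X\to\Sigma Y$ annihilated by $H$. By \cite[Lemma 3.3]{Pa},
\begin{equation}\label{dual}
\begin{gathered}
\dim\Ext^1(X,Y)=e(X,Y)+e(Y,X),\\
e(Y,X)=\dim\Hom_A(HX,H\Sigma Y).
\end{gathered}
\end{equation}

Let $T_j^*\to E_j\to T_j$ and $T_j\to E_j'\to T_j^*$ be the exchange triangles, and let $S_j$ be the simple $A$-module at $j$. Define $\beta:\mathbb Z^n\to\mathbb Z^n$ by $\beta(\dimv S_j)=[E'_j]-[E_j]$. Up to sign, $\beta$ is the exchange matrix of $Q$, so it is skew-symmetric. For every triangle $X'\to E\to X\xrightarrow{\gamma}\Sigma X'$ we have, by \cite{Pa} (see also \cite{Jo}),
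\begin{equation}\label{index}
\ind E=\ind X+\ind X'-\beta(\dimv\operatorname{Im}H\gamma).
\end{equation}
In particular,
\begin{equation}\label{shift}
\ind X+\ind\Sigma^{-1}X=\beta(\dimv HX).
\end{equation}

The next lemma gives a meaning to statements (3)--(5) of Theorem \ref{1}.

\begin{lem}\label{loops}
If $W$ is rigid, then the quiver of every cluster tilting object of $\cC$, reachable or not, has no loops and no $2$-cycles. Mutation of cluster tilting objects induces mutation of their quivers.
\end{lem}
\begin{proof}
Let $R$ be basic cluster tilting and put $A'=\End R$. Let $\Gamma$ be the Ginzburg dg algebra of $(Q,W)$. The object $R$ lifts to a silting object of $\operatorname{per}\Gamma$ with the same endomorphism algebra \cite{Am,IYa}. So $A'=H^0\Gamma'$ for a non-positive dg algebra $\Gamma'$ derived equivalent to $\Gamma$. The zeroth Hochschild homology is a derived invariant, and for a non-positive dg algebra it agrees with that of $H^0$. Therefore
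\[
\dim A'/[A',A']=\dim A/[A,A]=n.
\]
It follows that, in every quotient of $A'$, each element of the radical is a sum of commutators.

A loop would give a quotient $k[x]/(x^2)$, so there are no loops. For simple $A'$-modules one has $\dim\Ext^2(S,S')\le\dim\Ext^1(S',S)$ by \cite{KR}. Hence no minimal relation starts and ends at the same vertex. A $2$-cycle formed by arrows $x,y$ would then give, as a quotient, the path algebra of this cycle modulo the paths of length three. In that algebra $xy$ is not a sum of commutators, a contradiction.

The last assertion now follows from \cite[Theorem II.1.6]{BIRS}.
\end{proof}

Call $(Q,W)\in\cR$ \emph{critical} if $\cC$ contains an unreachable rigid object, but every rigid object with a non-zero reachable summand is reachable. Then $n\ge2$, since for $n\le1$ the only basic cluster tilting objects are $T$ and $\Sigma T$.

\begin{lem}\label{critical}
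If $(Q,W)\in\cR$ and $\cC(Q,W)$ contains an unreachable rigid object, then mutations and deletions of vertices transform $(Q,W)$ into a critical quiver with potential.
\end{lem}
\begin{proof}
Among the quivers with potential so obtained, choose one which has an unreachable rigid object and has the least possible number of vertices. Let $X$ be a reachable indecomposable object of its cluster category. We must show that every cluster tilting object containing $X$ is reachable.

Write $X=\Sigma T'_i$, where $T'$ is a reachable cluster tilting object. The algebra $A'=\End T'$ is the Jacobian algebra of the corresponding mutated quiver with potential \cite{BIRSm}. Deleting the vertex $i$ gives the Jacobian algebra $A'/(e_i)$. By \cite[Theorem 4.1 and Lemma 2.1]{AIR}, the cluster tilting objects containing $X$ correspond to the support $\tau$-tilting modules over $A'/(e_i)$, compatibly with mutation. By minimality they form a connected graph. This graph contains the reachable object $\Sigma T'$.
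\end{proof}

\section{Minimal objects}\label{min}
We connect rigid objects by minimizing dimensions of extension groups under a linear constraint on the index. The argument is modelled on the treatment of minimizing cycles on surfaces in \cite{BBM}, with extensions in place of the smoothing of crossings.

The existence of minimizers comes from a theorem of Fei. For an $A$-module $M$ and $\delta\in\mathbb R^n$ put
\[
f_M(\delta)=\max_{L\subset M}\ \delta\cdot\dimv L.
\]
Then $\dim\Hom_A(HX,M)\ge f_M(\ind X)$ for every $X$. By \cite[Theorem 3.6]{Fei}, for each $\delta\in\mathbb Z^n$ there is $m\ge1$ such that equality holds when $X$ is the cone of a general presentation of index $m\delta$. By taking direct sums and using semicontinuity, one can choose a single $m$ for finitely many modules $M$.

For $R\in\cC$ put
\[
\lambda_R(\delta)=f_{HR}(\delta)-\delta\cdot\dimv HR+f_{H\Sigma R}(\delta).
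\]
This function is non-negative, and it is linear on the cones of a finite rational fan. By \eqref{dual},
\begin{equation}\label{lower}
\dim\Ext^1(X,R)\ge\lambda_R(\ind X).
\end{equation}
Given finitely many objects $R$, every rational ray contains the index of a non-zero object $X$ for which all these inequalities are equalities.

\begin{prop}\label{chain}
Let $v$ be a rational linear form with $v(\beta(\dimv S_j))\ge0$ for all $j$. Let $Y,Z$ be rigid objects with $v(\ind Y)<0$ and $v(\ind Z)<0$. Then there is a sequence $Y=X_0,X_1,\dots,X_r=Z$ of non-zero objects such that each $X_{i-1}\oplus X_i$ is rigid.
\end{prop}
\begin{proof}
Put $R=T\oplus\Sigma T$. We first note that $\lambda_R(\delta)>0$ for $\delta\ne0$. Otherwise $\lambda_R$ vanishes on a rational ray, and there is $X\neq0$ with $\Ext^1(X,R)=0$. Such an $X$ lies in $\add T\cap\add\Sigma T=0$, which is absurd.

Choose a complete rational fan of pointed cones on which $\lambda_Y,\lambda_Z,\lambda_R$ are linear. Let $\cV$ be the finite set of points where its rays meet the hyperplane $v=-1$. For $\delta\in\cV$ choose $X_\delta$ whose index is a positive multiple of $\delta$ and which gives equality in \eqref{lower} for $Y$, $Z$ and $R$. For $\varepsilon>0$ and $s\in[0,1]$ put
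\begin{align*}
\ell_s(X)&=(1-s)\dim\Ext^1(X,Y)+s\dim\Ext^1(X,Z)+\varepsilon\dim\Ext^1(X,R),\\
\lambda_s&=(1-s)\lambda_Y+s\lambda_Z+\varepsilon\lambda_R,\qquad
\mu_s=\min_{\delta\in\cV}\lambda_s(\delta)>0.
\end{align*}
The inequality $\lambda_s\ge-\mu_sv$ holds on every ray of the fan, hence everywhere. Thus
\begin{equation}\label{bound}
\ell_s(X)\ge-\mu_s\,v(\ind X)\quad\text{for all }X\in\cC.
\end{equation}
Call $X$ \emph{$s$-minimal} if equality holds.

We claim that $\Ext^1(X,X')=0$ for any two $s$-minimal objects, equal or not. Suppose otherwise. By \eqref{dual}, after interchanging them if necessary, there is a triangle $X'\to E\to X\xrightarrow{\gamma}\Sigma X'$ with $H\gamma\ne0$. Each function $\dim\Ext^1(-,R')$ is subadditive on triangles. For $R'=\Sigma T$ this function is $\dim H(-)$, and the inequality is strict because $H\gamma\ne0$. Together with \eqref{index} and the hypothesis on $v$, this gives
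\[
\ell_s(E)<\ell_s(X)+\ell_s(X')=-\mu_s\,v(\ind X+\ind X')\le-\mu_s\,v(\ind E).
\]
This contradicts \eqref{bound} and proves the claim.

The finitely many closed sets $\{s: X_\delta\text{ is $s$-minimal}\}$ cover $[0,1]$. So there is a sequence of objects $X_\delta$, beginning with a $0$-minimal one and ending with a $1$-minimal one, in which any two neighbours are $s$-minimal for a common $s$. By the claim, the direct sum of two neighbours is rigid.

It remains to attach $Y$ and $Z$. We have $\lambda_Y(\ind Y)=0$ and $v(\ind Y)<0$. Writing $\ind Y$ as a positive combination of rays of one cone, we see that $\lambda_Y$ vanishes at some point of $\cV$. Hence, if $\varepsilon$ is small, every $0$-minimal $X_\delta$ has $\lambda_Y(\delta)=0$, that is, $\Ext^1(X_\delta,Y)=0$. The same argument applies to $Z$ at $s=1$.
\end{proof}

For a vector $x$ we write $|x|$ for the sum of its coordinates and $\|x\|$ for the sum of their absolute values. Put
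\[
c=\dim A\cdot\max_j\|\beta(\dimv S_j)\|.
\]

\begin{cor}\label{cone}
Let $(Q,W)$ be critical. Then $\beta$ is invertible over $\mathbb Q$. For every unreachable rigid object $Y$, the vectors
\[
a(Y)=\beta^{-1}\ind Y,\qquad b(Y)=\beta^{-1}\ind\Sigma^{-1}Y
\]
are non-zero and have non-negative coordinates. Moreover,
\[
|a(Y)|+|b(Y)|=\dim HY,\qquad \dim HY\le c\,|a(Y)|,\qquad \dim HY\le c\,|b(Y)|.
\]
\end{cor}
\begin{proof}
Let $v\ne0$ satisfy the hypothesis of Proposition \ref{chain}. It is negative on the index of some $T_j$ or some $\Sigma T_j$, and these objects are reachable. Since $(Q,W)$ is critical, reachability propagates along the sequence given by the proposition. Hence $v(\ind Y)\ge0$ for every unreachable rigid $Y$.

If $\beta$ were singular, we could apply this to $v$ and $-v$ for some $v\neq0$ with $v\circ\beta=0$. Then $v$ would vanish on the indices of all summands of an unreachable cluster tilting object. These form a basis, a contradiction. So $\beta$ is invertible.

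Taking for $v$ the coordinates of $\beta^{-1}$ gives $a(Y)\ge0$. Since $\Sigma^{-1}Y$ is unreachable too, $b(Y)\ge0$. Both vectors are non-zero, because a non-zero rigid object has non-zero index. The displayed equality is \eqref{shift}.

For a minimal presentation of $Y$, the module $HY$ is a quotient of $HT^0$. Therefore
\[
\dim HY\le\dim A\cdot\|\ind Y\|\le c\,|a(Y)|.
\]
For a minimal presentation of $\Sigma^{-1}Y$, the module $HY$ embeds into $H\Sigma^2T^1\simeq\Hom(T^1,T)^*$. This gives the last inequality in the same way.
\end{proof}

\section{The one-point extension and preprojective algebras}\label{ext}
Let $(Q,W)$ be critical, and fix an integer $N>\max(c,2)$. Form $\wt Q$ by joining a new vertex $0$ to each vertex $j$ by $N$ arrows, oriented so that they represent morphisms $T_0\to T_j$. The potential $W$ is rigid and Jacobi-finite on $\wt Q$. Let $\wt\cC=\cC(\wt Q,W)$, with cluster tilting object $\wt T=T_0\oplus T$. We identify $\add T$ with a full subcategory of $\add\wt T$. For $T'\in\add T$ we have, functorially in $T'$,
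\[
\End T_0=k,\qquad\Hom(T',T_0)=0,\qquad\Hom(T_0,T')=(HT')^{\oplus N}.
\]

For $Y\in\cC$ let $Y^+$ be the cone, formed in $\wt\cC$, of a minimal presentation of $Y$. Then $e(Y^+,Y^+)=e(Y,Y)$ and $e(Y^+,T_0)=e(T_0,Y^+)=0$. So $R\mapsto T_0\oplus R^+$ sends cluster tilting objects to cluster tilting objects and mutations to mutations. In particular $\wt T$ is connected to $T_0\oplus\Sigma T$, which is a mutation of $\Sigma\wt T$. Thus $(\wt Q,W)\in\cR$.

There is also a map in the opposite direction. If $X\in\wt\cC$ has no summand $T_0$, its minimal presentation has the form
\begin{equation}\label{pres}
(p,\varphi):T^1\oplus T_0^{\oplus t}\longrightarrow T^0,\qquad T^0,T^1\in\add T.
\end{equation}
Let $\pi X\in\cC$ be the cone of $p$. We put $\pi T_0=0$ and extend $\pi$ to direct sums. Then $\pi Y^+=Y$, and the only indecomposable objects with $\pi X=0$ are $T_0$ and $\Sigma T_0$.

The following lemma is a form of Tits' dimension count for open orbits.

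\begin{lem}\label{count}
Let $X$ be rigid, with minimal presentation \eqref{pres}. Then $\pi X$ is rigid, and $d=\dim H\pi X$ satisfies
\[
t\,(Nd-t)\le d^2.
\]
\end{lem}
\begin{proof}
Put $M=H\pi X$. The module $\Hom(\wt T,X)$ restricts to $M$ on $Q$. Its space at the vertex $0$ is $M^{\oplus N}/U$, where $U$ is the image of $k^t$ under $\varphi$. The equality $e(X,X)=0$ says that the map
\[
\Hom_A(HT^0,M)\longrightarrow\Hom_A(HT^1,M)\oplus\Hom_k(k^t,M^{\oplus N}/U)
\]
is surjective. Its first component is therefore surjective, which means that $e(\pi X,\pi X)=0$. The kernel of the first component is $\End_AM$, and it maps onto the second summand. Since $\dim U\le t$ and $\dim\End_AM\le d^2$, the inequality follows.
\end{proof}

The map $\wt\beta$ of $\wt\cC$ is given by
\[
\wt\beta(\dimv S_j)=\beta(\dimv S_j)-N[T_0]\quad(j\ne0),\qquad\wt\beta(\dimv S_0)=N[T].
\]
Consider the linear form
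\[
\delta+\delta_0[T_0]\longmapsto N\,|\beta^{-1}\delta|+\delta_0.
\]
It vanishes on $\wt\beta(\dimv S_j)$ for $j\neq0$. It also vanishes on $\wt\beta(\dimv S_0)$, because the entries of the skew-symmetric matrix $\beta^{-1}$ add up to zero. Let $\chi(X)$ be its value on $\ind X$. By \eqref{index}, $\chi$ is additive on all triangles of $\wt\cC$. We have $\chi(T_0)=1$ and $\chi(\Sigma T_0)=-1$.

\begin{lem}\label{nonzero}
Let $X\in\wt\cC$ be rigid without summand $T_0$. If $\pi X$ is unreachable, then $\chi(X)\ne0$.
\end{lem}
\begin{proof}
Put $a=|a(\pi X)|$ and $b=|b(\pi X)|$. By Corollary \ref{cone} these numbers are positive and $a+b=d$. If $\chi(X)=0$, then $t=Na$ and $Nd-t=Nb$. Lemma \ref{count} and Corollary \ref{cone} give
\[
N^2ab\le d^2\le c^2ab,
\]
contrary to the choice of $N$.
\end{proof}

Fix an unreachable basic cluster tilting object $R$ of $\cC$. Let $\cG$ be the component of $T_0\oplus R^+$ in the mutation graph of $\wt\cC$, and let $\cG_0$ be the component of $\wt T$.

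\begin{prop}\label{positive}
\begin{enumerate}
\item If $V\in\cG_0$, then $\pi V$ is reachable. If $V\in\cG$, then $\pi V$ is unreachable.
\item The function $\chi$ is positive on every indecomposable summand of every $V\in\cG$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $V$ and $V'$ be related by a mutation. They have $n\ge2$ indecomposable summands in common. At most one of these is $T_0$ or $\Sigma T_0$, because $T_0\oplus\Sigma T_0$ is not rigid. So they have a common indecomposable summand $X$ with $\pi X\ne0$. Since $(Q,W)$ is critical, the rigid objects $\pi V$ and $\pi V'$ are both reachable or both unreachable. As $\pi\wt T=T$ and $\pi(T_0\oplus R^+)=R$, this proves (1).

Assertion (2) holds for $T_0\oplus R^+$, since $\chi(T_0)=1$ and $\chi(R_i^+)=N|a(R_i)|>0$. Suppose that it holds for $V\in\cG$. Let $V'$ be a mutation of $V$ with new summand $X'$, and choose $X$ as above.

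Assume that $\chi(X')\le0$. Then $X'\ne T_0$. Since $\chi(X)>0$ and $\chi$ takes rational values, there are integers $u\ge0$ and $u'>0$ such that
\[
X''=X^{\oplus u}\oplus X'^{\oplus u'}
\]
has $\chi(X'')=0$. If $u>0$, then $\pi X''\ne0$. If $u=0$, then $\chi(X')=0$, so $X'\ne\Sigma T_0$ and again $\pi X''\ne0$. Thus $\pi X''$ is a non-zero object of $\add\pi V'$, and it is unreachable by (1) and criticality. This contradicts Lemma \ref{nonzero}.
\end{proof}

The last ingredient is the subadditive function argument of \cite{HPR}.

\begin{lem}\label{period}
For $r>0$, the objects $\Sigma^rT_0$ and $T_0$ are not isomorphic.
\end{lem}
\begin{proof}
One exchange triangle of $T_0$ has zero middle term, so $T_0^*=\Sigma^{-1}T_0$. The other one is
\[
T_0\to T^{\oplus N}\to\Sigma^{-1}T_0\to\Sigma T_0.
\]
The Auslander--Reiten translation of $\wt\cC$ is $\Sigma$, and the space $\Ext^1(\Sigma^{-1}T_0,T_0)\simeq(\End T_0)^*$ is one-dimensional. Hence this is an Auslander--Reiten triangle.

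Suppose that $\Sigma^rT_0\simeq T_0$. Then $\Sigma^r$ permutes $T_1,\dots,T_n$. After replacing $r$ by a multiple, it fixes each of them. The function
\[
h(X)=\sum_{i=0}^{r-1}\dim\Hom(\Sigma^i\wt T,X)
\]
is then $\Sigma$-invariant, subadditive on triangles, and positive on $T_0$ and $T_1$.

The triangle above gives $Nh(T_1)\le2h(T_0)$. It also shows that the space of irreducible maps from $T_0$ to $T_1$ has dimension $N$. So the middle term of the Auslander--Reiten triangle ending in $T_1$ contains $T_0^{\oplus N}$, and $Nh(T_0)\le2h(T_1)$. The two inequalities force $N\le2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2}]
By Lemma \ref{critical} we may assume that $(Q,W)$ is critical. We show that $(\wt Q,W)$ has the required properties.

Scale $\chi$ so that it takes integer values. Grade the initial cluster variables of the quiver of $T_0\oplus R^+$ by the values of $\chi$ on the corresponding summands. By Lemma \ref{loops}, the exchange relations of this cluster algebra are read off from the exchange triangles in $\cG$. Since $\chi$ is additive on triangles, induction shows that every cluster variable is homogeneous, and that its degree is the value of $\chi$ on an indecomposable summand of a member of $\cG$. By Proposition \ref{positive} this degree is positive. This proves (1).

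For (2) we show that the components $\Sigma^r\cG$, $r\ge0$, are pairwise distinct. Otherwise $\Sigma^r\cG=\cG$ for some $r>0$, and $\Sigma^rT_0$ is a summand of a member of $\cG$. It is also a summand of $\Sigma^r\wt T\in\cG_0$. By Proposition \ref{positive}(1) and criticality, $\pi\Sigma^rT_0=0$. So $\Sigma^rT_0$ is isomorphic to $T_0$ or to $\Sigma T_0$. The first case is excluded by Lemma \ref{period}, and the second by Proposition \ref{positive}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{1}]
Clearly (1) implies (2), and (1) implies (3) by Lemma \ref{loops}. The existence of a reddening sequence is invariant under mutation \cite{Mu}, so (3) implies (4).

Suppose that a cluster algebra is graded so that all cluster variables are homogeneous. The two monomials in each exchange relation then have the same degree. By the separation formula \cite{FZ}, a cluster variable with $g$-vector $g$ has degree $\sum_jg_j\deg x_j$, where the $x_j$ are the initial variables. A reddening sequence therefore produces cluster variables of degrees $-\deg x_j$. Thus (4) implies (5).

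Finally, if (1) fails, Theorem \ref{2} gives a member of $\cK$ which violates both (2) and (5).
\end{proof}

\begin{cor}
Suppose that one of the statements (2)--(5) of Theorem \ref{1} holds for $\cR$. Then every rigid module over a preprojective algebra of Dynkin type is reachable.
\end{cor}
\begin{proof}
The stable module category is equivalent to $\cC(Q,W)$ for a Jacobi-finite rigid quiver with potential \cite{Am,ART,BIRSm}. The standard cluster tilting object is connected to its suspension by the mutation sequence of \cite{GLS2}. So $(Q,W)\in\cR$, and Theorem \ref{1} applies.
\end{proof}

\begin{rem}
Theorem \ref{1} compares statements about a whole class. We do not claim that a single mutation graph with finitely many components is connected. What the proof gives for one quiver with potential is that a counterexample is detected by the explicit extension $(\wt Q,W)$ of a critical quiver derived from it.
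\end{rem}

\end{document}
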